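\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\gR}{g_{\mathrm R}}
\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Geodesic connectedness of compact stationary manifolds]
{Geodesic connectedness of compact Lorentzian manifolds with a timelike Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question of whether any two points of a compact stationary Lorentzian manifold are joined by a geodesic. The answer is negative in every dimension $n\ge4$, even for left invariant metrics on compact Lie groups. On the other hand, combining closed Killing vector fields with a minimax argument, we show that each point is joined to almost every other point by infinitely many spacelike geodesics, provided that the fundamental group has no undistorted central element. This includes all simply connected manifolds. With no topological assumption, almost every point can be reached for all but at most one of the metrics obtained by rescaling the Killing direction.
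\end{abstract}

\maketitle

\section{Introduction}

One of the oldest problems in global Geometry is to join two given points by a geodesic. In a compact Riemannian manifold this is always possible, by the Hopf--Rinow theorem, and Serre \cite{Se} showed that it can be done in infinitely many ways. Both statements fail for Lorentzian metrics: there are geodesically complete Lorentzian tori that are not geodesically connected \cite{Ba}.

Most of the positive results concern \emph{stationary} manifolds, those with an everywhere timelike Killing vector field. Variational methods were applied to standard static spacetimes by Benci, Fortunato and Giannoni \cite{BFG}, and to standard stationary ones by Giannoni and Masiello \cite{GM}. Giannoni and Piccione \cite{GP} gave an intrinsic theory under a coercivity assumption. Candela, Flores and S\'anchez \cite{CFS} then proved geodesic connectedness for globally hyperbolic spacetimes with a complete timelike Killing vector field and a complete spacelike Cauchy hypersurface. See \cite{CS} for a survey.

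Compact stationary manifolds are geodesically complete \cite{RS}. Compact \emph{static} manifolds are also geodesically connected, and they contain a periodic timelike geodesic \cite{CMP,Sa}. These works left open the extension of both facts to the stationary case. Periodic geodesics were obtained by Flores, Javaloyes and Piccione \cite{FJP}, whose idea is that the Killing vector field can be replaced by one with periodic flow. To our knowledge, the question of geodesic connectedness has remained open. The existing results require a globally hyperbolic covering (see \cite{CFS}, and \cite{AGH} for causal Killing vector fields). They say nothing, for instance, about simply connected compact manifolds.

Here we answer the question in the negative, and we prove a substitute for the theorems of Hopf--Rinow and Serre in a situation where no covering is globally hyperbolic. An element $\zeta$ of a finitely generated group is \emph{undistorted} if its word length satisfies $\lim_k|\zeta^k|/k>0$.

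\begin{teon}
For every $n\ge4$ there is a compact stationary Lorentzian $n$-manifold that is not geodesically connected. It can be taken to be the group $\mathbb T^{n-3}\times\mathrm{SU}(2)$ with a left invariant metric.

On the other hand, let $(M,g)$ be a compact stationary Lorentzian manifold that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] no central element of $\pi_1(M)$ is undistorted;
\item[(b)] some closed timelike curve is contractible.
\end{itemize}
Then every $p\in M$ is joined to almost every $q\in M$ by infinitely many spacelike geodesics, with unbounded lengths. Moreover, the image of $\exp_p$ contains an open dense set of full measure.
\end{teon}

Condition (a) does not involve the metric. It holds if $\pi_1(M)$ is finite, or just has finite center, and it also holds for Heisenberg nilmanifolds.

For the counterexample we choose two circle subgroups of the isometry group whose conservation laws are incompatible with joining $p$ to $q$ (Proposition~\ref{prop:counter}). For the positive part, the orbits of a timelike circle subgroup, which exists by \cite{FJP}, are central in $\pi_1(M)$, and this reduces (a) to (b) (Corollary~\ref{cor:ab}). Winding many times around a contractible timelike loop, forwards or backwards, gives two regions of the path space where the action is negative. The geodesics are found by minimax between these regions.

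Compactness is the main difficulty, since Palais--Smale sequences need not be bounded. We let the endpoint slide along a Killing orbit and use Struwe's monotonicity method \cite{St,Je}, which is familiar from the theory of periodic magnetic orbits \cite{Co}. The method does not apply directly, because sliding the endpoint lowers the action in one of the two regions and raises it in the other. The new step is to split the minimax problem into two problems, each of which is monotone (Proposition~\ref{prop:minimax}).

In Section~\ref{sec:border} we show that the metrics for which we cannot reach almost every point form a borderline case, and we give further examples. Section~\ref{sec:final} lists what remains open.

\section{Proof of the Theorem}

\subsection{Preliminaries on Killing vector fields}

Manifolds are smooth, connected, without boundary and of dimension at least two. Closed timelike curves are piecewise smooth and future pointing. Let $(M,g)$ be compact, and let $K$ be a timelike Killing vector field, with flow $\varphi$; it fixes the time orientation. Set
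\[
\beta=-g(K,K),\qquad \alpha=-\beta^{-1}g(K,\cdot),\qquad h=g+\beta\alpha^2,\qquad \gR=h+\beta\alpha^2 .
\]
These tensors are invariant under $\varphi$. We have $\alpha(K)=1$, the form $h$ is positive semidefinite with kernel $\R K$, and $\gR$ is Riemannian. For a curve $z:[0,1]\to M$ of class $H^1$, put
\begin{gather*}
E(z)=\int_0^1\gR(\dot z,\dot z)\,\dd t,\qquad
H(z)=\int_0^1h(\dot z,\dot z)\,\dd t,\qquad
\tau(z)=\int_0^1\alpha(\dot z)\,\dd t,\\
B(z)=\int_0^1\frac{\dd t}{\beta(z)},\qquad
L(z)=\int_0^1\sqrt{h(\dot z,\dot z)/\beta(z)}\,\dd t .
\end{gather*}
There are constants with $0<b_0\le B\le b_1$. If $f\in H^1([0,1],\R)$, then the curve $y(t)=\varphi_{f(t)}(z(t))$ satisfies
\begin{equation}\label{eq:slide}
h(\dot y,\dot y)=h(\dot z,\dot z),\qquad \beta(y)=\beta(z),\qquad \alpha(\dot y)=\alpha(\dot z)+\dot f .
\end{equation}

The following result is from \cite[Section 2]{FJP}. We recall the argument in the case that we need.

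\begin{prop}\label{prop:closed}
A compact stationary Lorentzian manifold has a timelike Killing vector field that is \emph{closed}, that is, whose flow is periodic.
\end{prop}

\begin{proof}
The flow of $K$ lies in the compact group of diffeomorphisms preserving both $g$ and $\gR$, so its closure is a torus. Generators of circle subgroups are dense in the Lie algebra of this torus. Those close to $K$ are timelike, since $M$ is compact.
\end{proof}

\begin{lem}\label{lem:ctc}
If a contractible piecewise smooth loop $z$ satisfies $|\tau(z)|>L(z)$, then $(M,g)$ contains a contractible closed timelike curve.
\end{lem}

\begin{proof}
After reversing $z$ if necessary, $\tau(z)>L(z)$. Choose a smooth function $a>\sqrt{h(\dot z,\dot z)/\beta(z)}$ with $\int_0^1a=\tau(z)$, and let $f(t)=\int_0^t(a-\alpha(\dot z))$. Then $f(0)=f(1)=0$, so $y(t)=\varphi_{f(t)}(z(t))$ is a loop homotopic to $z$. By \eqref{eq:slide}, $\alpha(\dot y)=a>0$ and $g(\dot y,\dot y)=h(\dot z,\dot z)-\beta a^2<0$.
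\end{proof}

\begin{cor}\label{cor:ab}
Condition \emph{(a)} of the Theorem implies condition \emph{(b)}.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:closed} we may assume that $\varphi_1$ is the identity. Let $\zeta\in\pi_1(M,p)$ be the class of the orbit $t\mapsto\varphi_t(p)$, $t\in[0,1]$. For any loop $\gamma$ at $p$, the map $(t,t')\mapsto\varphi_t(\gamma(t'))$ shows that $\zeta$ commutes with $[\gamma]$. Thus $\zeta$ is central, and by (a) the class $\zeta^{-k}$ contains a loop of $\gR$-length $o(k)$. Let $z_k$ be the $k$-fold orbit followed by this loop. It is contractible, $\tau(z_k)=k+o(k)$ and $L(z_k)=o(k)$. Hence Lemma~\ref{lem:ctc} applies for large $k$.
\end{proof}

\subsection{Killing vector fields and inaccessible points}

Recall that $g(\dot\gamma,A)$ is constant whenever $\gamma$ is a geodesic and $A$ is a Killing vector field.

Let $g_0$ be the round metric of the unit sphere $\mathbb S^3\subset\mathbb C^2$, with points $(w_1,w_2)$. Consider the vector fields $R=(iw_1,iw_2)$ and $A=(0,iw_2)$, and the form $\omega=g_0(R,\cdot)$. On $M=(\R/\Z)\times\mathbb S^3$, with coordinate $u$ on the first factor, define
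\begin{equation}\label{eq:counter}
g=g_0-\omega\otimes\omega+\dd u\otimes\omega+\omega\otimes\dd u .
\end{equation}

\begin{prop}\label{prop:counter}
The metric \eqref{eq:counter} is Lorentzian, stationary, and invariant under the simply transitive action of $(\R/\Z)\times\mathrm{SU}(2)$. No geodesic joins $p=(0;1,0)$ to a point $q=(u;0,w_2)$ with $u\ne0$ in $\R/\Z$.
\end{prop}

\begin{proof}
The metric is positive definite on $\ker\omega\cap\ker\dd u$. The orthogonal complement of this plane is spanned by the lightlike vectors $\partial_u$ and $R$, and $g(\partial_u,R)=1$. So $g$ is Lorentzian. It is preserved by translations in $u$ and by $\mathrm U(2)$. Hence $R$, $A$ and $K=\partial_u-R$ are Killing vector fields, and $g(K,K)=-2$.

Suppose that $\gamma$ is a geodesic from $p$ to $q$. Since $A_p=0$, we have $g(\dot\gamma,A)\equiv0$. Since $A_q=R_q$, it follows that $g(\dot\gamma,R)\equiv0$. But $g(R,\cdot)=\dd u$, so $u$ is constant along $\gamma$, which is a contradiction.
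\end{proof}

The metric \eqref{eq:counter} is a compact version of Eisenhart's lift \cite{Ei} of a charged particle on $\mathbb S^2$ in a constant magnetic field. The proposition reflects the classical fact that such a particle moves on small circles, and so never reaches the antipode of its initial position.

\subsection{A variational principle}

We return to a general $(M,g,K)$ and fix $p,q\in M$. Embed $(M,\gR)$ isometrically in some $\R^d$. The $H^1$ curves $[0,1]\to M$ from $p$ to $q$ form a closed smooth submanifold $X$ of $H^1([0,1],\R^d)$. It is separable, and complete for the induced Riemannian metric. \emph{Bounded} will mean bounded in $H^1([0,1],\R^d)$; equivalently, $E$ is bounded on the set in question.

The functions $E,H,\tau,B$ are smooth on $X$. By the Cauchy--Schwarz inequality,
\[
P:=E-H-\tau^2/B=\int_0^1\beta\,\alpha(\dot z)^2\,\dd t-\tau^2/B\ \ge\ 0,
\]
with equality exactly when $\beta\alpha(\dot z)$ is constant. For $s\in\R$ define
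\begin{equation}\label{eq:J}
J_s=E-\frac{\tau^2+(\tau+s)^2}{B}=H+P-\frac{(\tau+s)^2}{B}.
\end{equation}
This is an unconstrained variant of the functional of \cite{GP}, which is, up to a constant factor, the restriction of $J_0$ to $\{P=0\}$. We shall use repeatedly that \emph{a set on which $|\tau|$ and $J_s$ are bounded above is bounded}.

\begin{lem}\label{lem:crit}
If $z$ is a critical point of $J_s$, then there is a geodesic $y:[0,1]\to M$ from $p$ to $\varphi_s(q)$ with $g(\dot y,\dot y)=J_s(z)$.
\end{lem}

\begin{proof}
By \eqref{eq:slide}, the variations $\varphi_{\epsilon f(t)}(z(t))$ with $f(0)=f(1)=0$ leave $H$, $\tau$ and $B$ unchanged. Therefore $\int_0^1\beta\alpha(\dot z)\dot f=0$ for all such $f$, and so $\beta\alpha(\dot z)$ is constant, equal to $\tau(z)/B(z)$. Thus $P$ attains its minimum at $z$, and $\dd P(z)=0$. With the constant $\mu=(\tau(z)+s)/B(z)$, formula \eqref{eq:J} shows that $z$ is a critical point of
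\[
\mathcal R=H-2\mu\tau+\mu^2B .
\]
Now fix $f(t)=sB(z)^{-1}\int_0^t\beta(z)^{-1}$. The map $w\mapsto\varphi_{f(\cdot)}(w(\cdot))$ is a diffeomorphism from $X$ onto the manifold of curves from $p$ to $\varphi_s(q)$, and it changes $\mathcal R$ by a constant. So the image $y$ of $z$ is critical for $\mathcal R$, and $\alpha(\dot y)=\mu/\beta$ by \eqref{eq:slide}. For every curve $w$,
\[
\int_0^1g(\dot w,\dot w)\,\dd t=\mathcal R(w)-\int_0^1\beta\,\big(\alpha(\dot w)-\mu/\beta\big)^2\,\dd t .
\]
The last integral vanishes at $y$ together with its differential. Hence $y$ is a geodesic, and $g(\dot y,\dot y)=H(z)-\mu^2B(z)=J_s(z)$.
\end{proof}

\begin{lem}\label{lem:PS}
On a bounded subset of $X$, the gradient $\nabla\tau$ is bounded, and $J_{s'}\to J_s$ and $\nabla J_{s'}\to\nabla J_s$ uniformly as $s'\to s$. Every bounded sequence $z_k$ with $\|\nabla J_s(z_k)\|\to0$ has a convergent subsequence.
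\end{lem}

\begin{proof}
For $\xi\in T_zX$ we have $\dd\tau(z)\xi=\int_0^1\dd\alpha(\xi,\dot z)$ and $\dd B(z)\xi=\int_0^1\dd(\beta^{-1})\xi$. On a bounded set both are $O(\|\xi\|_\infty)$. This gives the first assertion.

For the second, we may assume that $z_k\to z\in X$ uniformly and weakly in $H^1$. Let $\xi_k(t)$ be the orthogonal projection of $z_k(t)-z(t)$ onto $T_{z_k(t)}M$. Then $\xi_k\in T_{z_k}X$ is bounded in $H^1$ and tends to zero uniformly. Hence
\[
o(1)=\dd J_s(z_k)\xi_k=\dd E(z_k)\xi_k+o(1)=2\int_0^1\langle\dot z_k,\dot z_k-\dot z\rangle\,\dd t+o(1).
\]
It follows that $\|\dot z_k\|_{L^2}\to\|\dot z\|_{L^2}$, so the convergence is strong.
\end{proof}

Suppose that $J=J_s$ has no critical value in $[c-2\epsilon,c+2\epsilon]$. Let $\chi:\R\to[0,1]$ be smooth, supported in this interval, and equal to $1$ on $[c-\epsilon,c+\epsilon]$. The vector field $-\chi(J)\nabla J/\|\nabla J\|$, extended by zero, is smooth and has norm at most $1$. Denote its flow by $\eta^\epsilon_t$.

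\begin{lem}\label{lem:def}
For every bounded $Y\subset X$ there is $m>0$ such that
\[
J(\eta^\epsilon_1(z))\le\max\{c-\epsilon,\ J(z)-m\}\qquad\text{for all $z\in Y$ with $J(z)\le c+\epsilon$.}
\]
\end{lem}

\begin{proof}
For $t\in[0,1]$ the trajectory stays within distance $1$ of $Y$. By Lemma~\ref{lem:PS}, $\|\nabla J\|$ has a lower bound $m>0$ on the part of this neighborhood where $|J-c|\le\epsilon$. So $J$ decreases at rate at least $m$ as long as $J\ge c-\epsilon$.
\end{proof}

\subsection{Minimax for almost every endpoint}

Let $D$ be a finite simplicial complex, $D_0$ a nonempty subcomplex, and $\sigma_0:D\to X$ a continuous map. Denote by $\mathcal F$ the set of maps homotopic to $\sigma_0$ relative to $D_0$, and put
\[
c(s)=\inf_{\sigma\in\mathcal F}\ \max_D\,J_s\circ\sigma .
\]

\begin{prop}\label{prop:minimax}
For almost every $s\in\R$ the following holds: if $c(s)>\max_{D_0}J_s\circ\sigma_0$, then every neighborhood of $c(s)$ contains a critical value of $J_s$.
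\end{prop}

\begin{proof}
\emph{Step 1: the exceptional set.} Fix a countable set $\mathcal F_0\subset\mathcal F$ that is dense for uniform convergence. Given rational numbers $s_0$, $r$ and $\delta>0$, define
\[
G^\pm=J_{s_0}-r\mp5\delta\tau,\qquad
O^\pm=\{\pm\tau>1\}\cup\{|\tau|\le1,\ G^\pm<0\}.
\]
Choose one such set $O$, a map $\sigma\in\mathcal F_0$, and subcomplexes $D_0'\subset D'$ of an iterated barycentric subdivision of $D$, with $\sigma(D')\subset O$. Call a map $\sigma':D'\to O$ \emph{admissible} if it is homotopic in $X$ to $\sigma|_{D'}$ relative to $D'_0$. Set
\begin{equation}\label{eq:e}
e(s)=\inf\big\{\max\nolimits_{D'}J_s\circ\sigma':\ \sigma'\text{ admissible}\big\}\in[-\infty,+\infty).
\end{equation}
We have $\partial_sJ_s=-2(\tau+s)/B$, and $\tau$ is bounded on one side on $O$. So on each bounded interval $e$ becomes monotone after adding a linear function. Thus, for almost every $s$, either $e(s)=-\infty$, or $e$ is finite near $s$ and differentiable at $s$. There are only countably many choices, so outside a null set this alternative holds for all of them.

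Fix $s$ outside this null set, and write $J=J_s$ and $c=c(s)$. Assume, for a contradiction, that there is $\epsilon>0$ such that $J\circ\sigma_0<c-2\epsilon$ on $D_0$ and $J$ has no critical value in $[c-2\epsilon,c+2\epsilon]$.

\smallskip
\emph{Step 2: two invariant sets.} The set $Y_0=\{|\tau|\le2,\ J\le c+\epsilon\}$ is bounded. Let $m$ be given by Lemma~\ref{lem:def} for the closed $1$-neighborhood of $Y_0$. By Lemma~\ref{lem:PS}, after decreasing $m$ we also have $\|\nabla J\|\ge m$ on $Y_0\cap\{J\ge c-\epsilon\}$. Choose first $\delta$, and then $s_0$ and $r$, so that $10\delta<\min\{\epsilon,m\}$ and, on $Y_0$,
\begin{equation}\label{eq:close}
\|\nabla G^\pm-\nabla J\|<m,\qquad \big|G^\pm-(J-c\mp5\delta\tau)\big|<\delta .
\end{equation}
We claim that $O^\pm\cap\{J<c+\delta\}$ is invariant under $\eta_t^\delta$ for $t\ge0$. Consider the sign $+$; the other one is symmetric. In the region $\{|\tau|\le1,\ J<c+\delta\}$, the inequalities \eqref{eq:close} give three facts:
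\begin{itemize}
\item $G^+$ does not increase along the flow $\eta^\delta$;
\item $G^+<0$ wherever $\tau\ge1/2$;
\item if $\tau\le-3/4$ and $G^+<0$, then $J<c-2\delta$, so the point is fixed by the flow.
\end{itemize}
By the first two, a trajectory starting in $O^+\cap\{J<c+\delta\}$ satisfies $G^+<0$ whenever $|\tau|\le1$, as long as it has not crossed $\tau=-1$. By the third, it never crosses. This proves the claim.

\smallskip
\emph{Step 3: splitting the minimax problem.} Take $\sigma_1\in\mathcal F$ with $J\circ\sigma_1<c+\delta$, and let $\sigma_2=\eta_1^\epsilon\circ\sigma_1\in\mathcal F$. If $|\tau(\sigma_2(x))|\le2$, then $\sigma_1(x)$ lies within distance $1$ of $Y_0$, and Lemma~\ref{lem:def} gives $J(\sigma_2(x))<c-9\delta$. Approximating $\sigma_2$, we find $\sigma\in\mathcal F_0$ such that
\begin{equation}\label{eq:gap}
J\circ\sigma<c+\delta\ \text{ on }D,\qquad J\circ\sigma<c-8\delta\ \text{ where }|\tau\circ\sigma|\le1 .
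\end{equation}
Subdivide $D$ until $\tau\circ\sigma$ oscillates by less than $1$ on each simplex. Let $D^\pm$ be the union of the closed simplices on which $\pm\tau\circ\sigma>-1$, and put $D_0^\pm=D^\pm\cap(D^\mp\cup D_0)$. Then $D=D^+\cup D^-$. By \eqref{eq:close} and \eqref{eq:gap},
\[
\sigma(D^\pm)\subset O^\pm,\qquad J\circ\sigma<c-2\delta\ \text{ on }D_0^\pm .
\]
Let $e^\pm$ be the function \eqref{eq:e} associated with $O^\pm$, $\sigma$ and $(D^\pm,D_0^\pm)$. Both $e^+(s)$ and $e^-(s)$ are smaller than $c+\delta$. An admissible map on $D^+$ and one on $D^-$ glue to an element of $\mathcal F$, so $\max\{e^+(s),e^-(s)\}\ge c$.

\smallskip
\emph{Step 4: the monotonicity argument.} Suppose that $\bar e:=e^+(s)\ge c$. In the other case one argues in the same way, with $s+\rho$ in place of $s-\rho$. Below, $C_1$ and $C_2$ do not depend on $\rho$.

Since $e^+$ is differentiable at $s$, for each small $\rho>0$ there is an admissible $\sigma':D^+\to O^+$ with $J_{s-\rho}\circ\sigma'\le\bar e+C_1\rho$. Now
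\[
J_{s-\rho}-J=\rho\,(2\tau+2s-\rho)/B ,
\]
and $\tau\ge-1$ on $O^+$. Hence $J\circ\sigma'\le\bar e+C_2\rho<c+\delta$. Moreover, where $J\circ\sigma'\ge\bar e-\rho$ we have $(2\tau+2s-\rho)/B\le C_1+1$. So these values of $\sigma'$ lie in a bounded set $Y$ that does not depend on $\rho$.

The map $\eta_1^\delta\circ\sigma'$ is admissible, by Step 2 and because the flow fixes $\sigma(D_0^+)$. Let $m'$ be the constant of Lemma~\ref{lem:def} for $Y$ and $\eta^\delta$. For small $\rho$ we get
\[
J\circ\eta_1^\delta\circ\sigma'\le\max\{\bar e-\rho,\ c-\delta,\ \bar e+C_2\rho-m'\}<\bar e .
\]
This contradicts the definition of $\bar e$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{lem}\label{lem:link}
Assume condition \emph{(b)}, and let $S,c_0>0$. There are $D$, $D_0$ and $\sigma_0$ as above such that, for all $|s|\le S$, we have $J_s\circ\sigma_0<0$ on $D_0$ and $c(s)\ge c_0$.
\end{lem}

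\begin{proof}
Choose $a$ so that $X^a=\{E<a\}$ contains the sets $\{|\tau|<1,\ J_s<c_0\}$ for all $|s|\le S$. We use homology with coefficients in a field, and two classical facts.
\begin{itemize}
\item The image of $H_*(X^a)\to H_*(X)$ has finite dimension. This follows from the approximation by broken $\gR$-geodesics \cite[\S16]{Mi}.
\item $H_*(X)$ has infinite dimension. If $\pi_1(M)$ is infinite, this holds already for $H_0(X)$. Otherwise, apply to the universal covering Serre's theorem \cite{Se} that the loop space of a compact simply connected manifold of positive dimension has nonzero homology in infinitely many degrees.
\end{itemize}
So there are a finite complex $Q$, a map $f:Q\to X$ and a class $\xi\in H_j(Q)$ such that $f_*\xi$ does not come from $X^a$.

Let $\ell:[0,1]\to M$ be a contractible closed timelike curve, parameterized so that $\beta\alpha(\dot\ell)$ is constant. Then $\tau(\ell)>0$ and
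\[
E(\ell)-2\tau(\ell)^2/B(\ell)=\int_0^1g(\dot\ell,\dot\ell)\,\dd t<0 .
\]
Fix $\theta\in(0,1/2)$ so small that
\begin{equation}\label{eq:theta}
\frac{E(\ell)}{1-2\theta}<\frac{2\tau(\ell)^2}{B(\ell)+2\theta b_1}.
\end{equation}
For $x\in Q$ and $k\ge1$, define $f^\pm(x)\in X$ as follows. On $[0,\theta]$ it goes from $p$ to $\ell(0)$ along a fixed path. On $[\theta,1-\theta]$ it runs through $\ell^{\pm k}$. On $[1-\theta,1]$ it returns to $p$ along the fixed path and then follows $f(x)$. The maps $f^\pm$ are homotopic to $f$. As $k\to\infty$, uniformly on $Q$,
\[
E\circ f^\pm=\frac{k^2E(\ell)}{1-2\theta}+O(1),\qquad
\tau\circ f^\pm=\pm k\tau(\ell)+O(1),\qquad
B\circ f^\pm\le B(\ell)+2\theta b_1 .
\]
By \eqref{eq:J} and \eqref{eq:theta}, we can fix $k$ so that $\pm\tau\circ f^\pm>0$ and $J_s\circ f^\pm<0$ for all $|s|\le S$. Let $D=Q\times[-1,1]$ and $D_0=Q\times\{\pm1\}$, and let $\sigma_0$ be a homotopy from $f^-$ to $f^+$.

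Suppose that $c(s)<c_0$ for some $|s|\le S$, and consider the open sets
\[
U^\pm=\{J_s<c_0,\ \pm\tau>-1\}.
\]
Then $f^\pm(Q)\subset U^\pm$, and $f^+$ is homotopic to $f^-$ in $U^+\cup U^-$. By the Mayer--Vietoris sequence, $f^+_*\xi$ comes from $U^+\cap U^-\subset X^a$. This contradicts the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of the Theorem]
For the first assertion, take the product of the manifold in Proposition~\ref{prop:counter} with a flat Riemannian torus $\mathbb T^{n-4}$. Geodesics of the product project to geodesics of the factors.

For the second, by Corollary~\ref{cor:ab} we may assume (b). Fix $p$ and $q$. Apply Lemma~\ref{lem:link} and Proposition~\ref{prop:minimax} for all positive integers $S$ and $c_0$. It follows that, for almost every $s$, the functional $J_s$ has arbitrarily large critical values.

For $j\ge1$, let $Z_j=\exp_p\{v:g(v,v)>j\}$. This set is $\sigma$-compact, hence measurable. By Lemma~\ref{lem:crit}, $\varphi_s(q)\in\bigcap_jZ_j$ for almost every $s$. Since $q$ is arbitrary and $K$ has no zeros, Fubini's theorem in flow boxes shows that $\bigcap_jZ_j$ has full measure. Its points are joined to $p$ by arbitrarily long spacelike geodesics.

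Finally, by Sard's theorem almost every point of $Z_1$ is a regular value of $\exp_p$, and is therefore interior to the image of $\exp_p$.
\end{proof}

\section{On the borderline stationary metrics}\label{sec:border}

\subsection{The deformation associated to a Killing vector field}

Let $(M,g)$ be any compact stationary manifold. For $\kappa>0$ consider
\[
g_\kappa=h-\kappa\beta\alpha^2 .
\]
Then $g_1=g$, and $K$ is timelike and Killing for every $g_\kappa$. The timelike cones widen as $\kappa$ grows. Let $\kappa_0\in[0,+\infty]$ be the infimum of the values of $\kappa$ for which $g_\kappa$ satisfies (b).

\begin{prop}\label{prop:kappa}
If $\kappa<\kappa_0$, then $g_\kappa$ is geodesically connected. If $\kappa>\kappa_0$, then $g_\kappa$ satisfies the conclusions of the second part of the Theorem. In particular, for all $\kappa$ with at most one exception, every point is joined to almost every point by a geodesic of $g_\kappa$.
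\end{prop}

\begin{proof}
For $\kappa>\kappa_0$, condition (b) holds. The case $\kappa<\kappa_0$ belongs to the coercive theory of \cite{GP,CFS}; we include the short argument.

Choose $\kappa'\in(\kappa,\kappa_0)$, put $\lambda=\sqrt{\kappa/\kappa'}<1$, and define all the functionals with respect to $g_\kappa$. By Lemma~\ref{lem:ctc} applied to $g_{\kappa'}$, contractible loops satisfy $|\tau|\le\lambda L$. Closing up curves with a fixed path, and using the density of smooth curves, we get $|\tau|\le\lambda L+C$ on any given component of $X$. Since $L^2\le BH$, on this component
\[
J_0\ge P+H-\big(\lambda\sqrt H+C/\sqrt{b_0}\big)^2 .
\]
Thus $J_0$ is bounded below there. On its sublevel sets $H$, $P$ and $\tau$ are bounded, and hence so is $E$. By Lemma~\ref{lem:PS}, $J_0$ satisfies the Palais--Smale condition on this component, so it attains its infimum. Lemma~\ref{lem:crit} gives a geodesic from $p$ to $q$.
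\end{proof}

For the metric \eqref{eq:counter}, the form $\dd u$ does not vanish on timelike vectors, so (b) fails and $\kappa_0\ge1$. Propositions~\ref{prop:counter} and~\ref{prop:kappa} then give $\kappa_0=1$. The counterexample thus sits exactly at the exceptional value, and it is a limit of geodesically connected stationary metrics.

\subsection{Some examples}

The inaccessible set can have codimension one.

\begin{example}
Let $N$ be the quotient of $\R^3$ by the maps
\[
(x,y,v)\mapsto(x+a,\ y+b,\ v+c-ay),\qquad a,b,c\in\Z .
\]
It is a compact nilmanifold, and the form $\omega=\dd v+x\,\dd y$ descends to it. On $(\R/4\pi\Z)\times N$ take
\[
g=\dd x^2+\dd y^2+\dd u\otimes\omega+\omega\otimes\dd u .
\]
The vector field $\partial_u-\partial_v$ is timelike and Killing. Along a geodesic $\dot u$ is constant, $\ddot x=\dot u\dot y$ and $\ddot y=-\dot u\dot x$. So $(x,y)$ returns to its initial value whenever $u$ has changed by a nonzero multiple of $2\pi$. Hence no geodesic joins the origin to a point with $u\in2\pi+4\pi\Z$ and $(x,y)\notin\Z^2$. This manifold is a quotient of the oscillator group, and the effect is Penrose's refocusing in plane waves \cite{Pe}.
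\end{example}

In \cite{FJP} it is enough that the Killing vector field be timelike at one point. This is not so for our Theorem, even on a sphere.

\begin{example}
With the notation of Proposition~\ref{prop:counter}, write $|w_2|=\sin r$ on $\mathbb S^3$, and fix $0<r_1<r_2<\pi/2$. Choose a $g_0$-unit vector field $T$, invariant under the flows of $R$ and $A$, that equals $R$ near $r=0$ and $r=\pi/2$, and equals $(\partial_r+A/|A|)/\sqrt2$ for $r\in[r_1,r_2]$. Put
\[
g=g_0-2g_0(T,\cdot)\otimes g_0(T,\cdot).
\]
Then $R$ is a closed Killing vector field of $g$, with no zeros, and it is timelike near $r=0$. The vector field $A$ is also Killing, and $g(A,\cdot)=-|A|\,\dd r$ for $r\in[r_1,r_2]$. A geodesic $\gamma$ starting at $r=0$ has $g(\dot\gamma,A)\equiv0$, so $\dot r=0$ whenever $r\in[r_1,r_2]$. Therefore it never enters the open set $\{r>r_1\}$.
\end{example}

\section{Final results and remarks}\label{sec:final}

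The proof of the Theorem gives information on each single Killing orbit, which is more than a statement about almost every point of $M$. We record it.

\begin{prop}
Assume \emph{(a)} or \emph{(b)}, and let $\varphi$ be the flow of any timelike Killing vector field. For all $p,q\in M$ and almost all $s\in\R$, there are arbitrarily long spacelike geodesics from $p$ to $\varphi_s(q)$.\qed
\end{prop}

Three questions are not decided here. We do not know whether there is a counterexample to geodesic connectedness in dimension three. We do not know whether the null set in the Theorem can actually contain inaccessible points when (a) or (b) holds. Finally, we do not know whether $\exp_p$ always has dense image at the exceptional value $\kappa=\kappa_0$.

\end{document}
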